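\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Smooth Lyapunov 1-forms without isolation]{Smooth Lyapunov 1-forms without isolation assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions, in terms of asymptotic cycles, for a smooth flow on a closed manifold to have a smooth Lyapunov 1-form with a prescribed real cohomology class and a prescribed closed invariant zero set. Both are arbitrary. We also prove that every smooth closed 1-form on a closed manifold is exact near its zero set, and we answer a question of Marty on equivariant Lyapunov maps.
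\end{abstract}
\maketitle

\section{Introduction}

By a theorem of C.~Conley \cite{Co}, a flow $\Phi$ on a closed manifold $M$ has a Lyapunov function, which decreases strictly along the orbits outside the chain recurrent set $R$. Lyapunov 1-forms, introduced by M.~Farber \cite{Fa}, can detect motion inside $R$ too. For forms in a class $\xi\in H^1(M;\R)$ the role of $R$ passes to a closed invariant subset $R_\xi\subset R$, defined in \cite{FKLZ1}.

Farber, Kappeler, Latschev and Zehnder \cite{FKLZ2} used Schwartzman's asymptotic cycles to decide when $\xi$ contains a smooth Lyapunov 1-form for $(\Phi,R_\xi)$. Their theorem covers the case where $\xi$ vanishes near $R_\xi$ and $C_\xi=R-R_\xi$ is closed. J.~Latschev \cite{La} posed the existence problem for an arbitrary closed invariant set $Y$. He introduced coherent measures and solved the problem in terms of their asymptotic cycles when $Y$ is an isolated invariant set. For general $Y$ he obtained a duality statement involving currents and, for rational $\xi$, a reduction to isolated sets. More recently T.~Marty \cite{Ma} proved that a real class which is nonpositive on all sufficiently fine closed chains admits an equivariant Lyapunov map on the associated covering, smooth if the flow is smooth. He proved the converse for integral classes and asked whether some form of it holds for real classes.

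In this paper we remove both restrictions from the theorem of \cite{FKLZ2} (Theorem \ref{main}), and we give a criterion in terms of asymptotic cycles for every closed invariant set $Y$ and every real class (Theorem \ref{general}). The latter contains a local condition on $Y$, which cannot be omitted (Theorem \ref{counter}(a)). We also show that a smooth closed 1-form is always exact near its zeros (Theorem \ref{exact}). This yields the converse to Marty's theorem for smooth Lyapunov maps that are critical along the recurrent set. Without criticality the converse is false, even for smooth maps (Theorem \ref{counter}(b)).

\section{Definition}

Throughout, $M$ is a closed connected Riemannian manifold with distance $d$, and smooth means $C^\infty$. We fix a smooth vector field $V$ with flow $\Phi_t(x)=x\cdot t$. The letter $Y$ denotes a closed invariant set, possibly empty.

\begin{definition}[\cite{FKLZ2}]
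A Lyapunov 1-form for $(\Phi,Y)$ is a smooth closed 1-form $\omega$ on $M$ such that
\begin{enumerate}
\item[{\rm ($\Lambda$1)}] $\omega(V)<0$ on $M-Y$;
\item[{\rm ($\Lambda$2)}] $\omega$ vanishes at every point of $Y$ and is exact on a neighborhood of $Y$.
\end{enumerate}
\end{definition}

By Lemmas 1 and 2 of \cite{FKLZ2}, exactness in ($\Lambda$2) is automatic if $[\omega]$ is integral or $Y$ is a Euclidean neighborhood retract. Neither assumption is needed.

\begin{theorem}\label{exact}
Every smooth closed 1-form $\omega$ on $M$ is exact on a neighborhood of its zero set $Z$.
\end{theorem}

We use the quantitative Sard theorem of Y.~Yomdin \cite{Yo}, see also \cite{Bu}: {\it if $f$ is a smooth function near a closed ball $D\subset\R^m$, then for every $k\ge1$ the values of $f$ at its critical points in $D$ can be covered by $O(\eps^{-m/k})$ intervals of length $\eps$, as $\eps\to0$.}

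\begin{proof}
Choose small closed convex balls $D_1,\dots,D_l$ whose interiors cover $M$, and primitives $f_i$ of $\omega$ near $D_i$. On a nonempty intersection $D_i\cap D_j$ the difference $f_i-f_j$ is a constant $c_{ij}$. These constants generate a free abelian group $\Gamma\subset\R$ of finite rank. Let $K=\bigcup_i f_i(Z\cap D_i)$, and let $n=n(\eps)$ be the least number of intervals of length $\eps$ covering $K$. By Yomdin's theorem,
\begin{equation}\label{yomdin}
\lim_{\eps\to0}\eps\, n(\eps)^s=0\qquad\text{for every } s\geq 1.
\end{equation}
The open $\eps$-neighborhood $K_\eps$ of $K$ has at most $n$ components, of total length at most $3\eps n$.

Consider the graph whose vertices are the pairs $(i,J)$, with $J$ a component of $K_\eps$. Join $(i,J)$ to $(j,J')$ by an edge with label $c_{ij}$ if some $y\in Z\cap D_i\cap D_j$ has $f_i(y)\in J$ and $f_j(y)\in J'$. Let $H_\eps\subset\Gamma$ be the subgroup generated by the sums of labels along closed edge paths. We claim that $H_\eps=0$ for small $\eps$.

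For $\eps'<\eps$, inclusion of components gives a label preserving map of graphs, so $H_{\eps'}\subset H_\eps$. Hence for all small $\eps$ the groups $H_\eps$ span the same rational subspace $E$ of $\R$. Suppose that $s=\dim_\Q E\ge1$. Choose a basis $\theta_1,\dots,\theta_s$ of the direct summand $\Gamma\cap E$ of $\Gamma$.

The group $H_\eps$ is generated by the sums along simple cycles. Let such a cycle have vertices $(i_a,J_a)$, and let $y_a\in Z$ be a point defining the edge which arrives at $(i_a,J_a)$. Its sum is
$$h=\sum_a\bigl(f_{i_{a-1}}(y_a)-f_{i_a}(y_a)\bigr)=\sum_a\bigl(f_{i_a}(y_{a+1})-f_{i_a}(y_a)\bigr),$$
and so $|h|\le\sum_a|J_a|\le 3l\eps n$. Since $h$ is a sum of at most $ln$ labels, its coordinates in the basis $\theta_1,\dots,\theta_s$ are integers of size $O(n)$. Take $s$ rationally independent sums of this kind. Their coordinates form an integer matrix with nonzero determinant, and Cramer's rule gives $|\theta_1|=O(n^{s-1}\cdot\eps n)$. By (\ref{yomdin}) we get $\theta_1=0$. This contradiction proves the claim.

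Fix $\eps$ with $H_\eps=0$. There are then numbers $u(i,J)$ such that $u(i,J)-u(j,J')=c_{ij}$ along every edge. For $x\in D_i$ with $f_i(x)\in J$ put $f(x)=f_i(x)-u(i,J)$. If $x$ is close enough to a point $y\in Z$, then each $D_i$ containing $x$ contains $y$, and $f_i(x)$, $f_i(y)$ lie in the same component of $K_\eps$. For such $x$ the value $f(x)$ does not depend on $i$. Thus $f$ is a primitive of $\omega$ near $Z$.
\end{proof}

\section{Asymptotic cycles of coherent measures}

We write $\xi|_Y=0$ if $\xi$ restricts to zero in the \v Cech cohomology $\check H^1(Y;\R)$. Equivalently, $\xi$ contains a closed form vanishing near $Y$.

Following Latschev \cite{La}, we call a positive, locally finite Borel measure $\mu$ on $M-Y$ {\it coherent relative to $Y$} if $\int V(f)\,d\mu=0$ for every smooth $f:M\to\R$ with $df=0$ near $Y$. Its total mass may be infinite. Applying the definition to $f\circ\Phi_t$, with $f$ compactly supported in $M-Y$, shows that $\mu$ is invariant. The {\it asymptotic cycle} $\A_\mu$ is the functional
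\begin{equation}\label{cycle}
\langle\xi,\A_\mu\rangle=\int_{M-Y}\omega(V)\,d\mu
\end{equation}
on the classes with $\xi|_Y=0$, where $\omega\in\xi$ vanishes near $Y$. By coherence, the choice of $\omega$ does not matter. For $Y=\emptyset$ these are the asymptotic cycles of Schwartzman \cite{Sc}.

\section{Chains and the set $R_\xi$}

A {\it $(\delta,T)$-chain} consists of points $x_0,\dots,x_n$, $n\ge1$, and times $t_0,\dots,t_{n-1}\ge T$ such that
\begin{equation}\label{chain}
d(x_i\cdot t_i,x_{i+1})<\delta\qquad(0\le i<n).
\end{equation}
We always take $\delta$ small compared with the convexity radius of $M$. The $i$-th {\it step} of the chain is the orbit segment $x_i\cdot[0,t_i]$ followed by a {\it jump}, the shortest geodesic to $x_{i+1}$. The chain is {\it closed} if $x_n=x_0$. Its steps then form a loop with a homology class $z$, and we call $\langle\xi,z\rangle$ its {\it period}. The chain {\it passes through} the points $x_i$, and it {\it lies in} a set if all $x_i$ do.

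The set $R_\xi$ consists of the points through which closed $(\delta,T)$-chains of period zero pass, for all $\delta>0$ and $T>1$. It is closed and invariant, and $R_0=R$. It is the projection of the chain recurrent set $R(\tilde\Phi)$ of the lifted flow on the covering $\tilde M_\xi$ associated with the kernel of $\xi:\pi_1(M)\to\R$; see \cite{FKLZ1}. We put $C_\xi=R-R_\xi$.

We shall need chains which can also move freely along $Y$. A {\it $\delta$-chain relative to $Y$} is a sequence satisfying (\ref{chain}) in which, for each $i$, either $t_i\in[1,2]$, or $t_i=0$ and $x_i\in Y$. When $Y=\emptyset$ we simply speak of a {\it $\delta$-chain}.

\begin{lemma}\label{convert}
{\rm (a)} A point $x$ belongs to $R_\xi$ if and only if closed $\delta$-chains of period zero pass through it for all $\delta>0$. It suffices that $x=\lim x^{(n)}$, where closed $\delta_n$-chains of period zero pass through $x^{(n)}$ and $\delta_n\to0$.

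{\rm (b)} All closed $(\delta,T)$-chains have nonpositive period for some $\delta>0$, $T>1$ if and only if all closed $\delta$-chains do for some $\delta>0$.
\end{lemma}

\begin{proof}
A $(\delta,T)$-chain with $T>1$ can be subdivided into a $\delta$-chain. Conversely, fix $\delta$, $T$ and an integer $k\ge T$. Traverse a closed $\delta'$-chain of class $z$ exactly $k$ times, and replace each group of $k$ steps by one step with the same initial point and total time. For small $\delta'$, uniform continuity of the flow on $M\times[0,2k]$ shows that the result is a closed $(\delta,T)$-chain of class $kz$. For the last assertion of (a), replace $x^{(n)}$ by $x$ in its chain.
\end{proof}

\begin{definition}\label{isolated}
The set $Y$ is chain isolated if it has a neighborhood $N_0$ with the following property. For every neighborhood $N$ of $Y$ there is $\delta>0$ such that each closed $\delta$-chain relative to $Y$ which lies in $N_0$ lies in $N$.
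\end{definition}

Any smaller neighborhood can then serve as $N_0$. If $\xi|_Y=0$, we call an open neighborhood $N_0$ of $Y$ {\it $\xi$-small} if some form in $\xi$ vanishes near $\overline{N_0}\cdot[0,2]$. All sufficiently small open neighborhoods are $\xi$-small. For small $\delta$, a closed $\delta$-chain relative to $Y$ lying in a $\xi$-small neighborhood has period zero.

\begin{lemma}\label{auto}
{\rm (a)} Isolated invariant sets are chain isolated.

{\rm (b)} If $\xi|_{R_\xi}=0$, then $R_\xi$ is chain isolated.
\end{lemma}

\begin{proof}
By compactness it is enough to find $N_0$ such that $x\in Y$ whenever $x$ is a limit of points $x^{(n)}$ on closed $\delta_n$-chains relative to $Y$ lying in $N_0$, with $\delta_n\to0$.

(a) Take $N_0$ compact, with $N_0\cdot[0,2]$ inside an isolating neighborhood. If $x\notin Y$, then the orbit of $x$ avoids $Y$. For large $n$, any fixed number of steps before and after $x^{(n)}$ therefore have nonzero times and approximate this orbit. So the whole orbit lies in $N_0\cdot[0,2]$, which is impossible.

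(b) Take $N_0$ to be $\xi$-small, so that the chains have period zero for large $n$. Replace each step with $t_i=0$ by a closed $\delta_n$-chain of period zero through $x_i\in R_\xi$, redirecting its last jump to $x_{i+1}$. We obtain a closed $2\delta_n$-chain of period zero through $x^{(n)}$. By Lemma \ref{convert}, $x\in R_\xi$.
\end{proof}

\section{Necessary conditions}

\begin{prop}\label{necessary}
Let $\omega$ be a smooth closed 1-form with $\omega(V)\le0$, and let $Z=\{\omega(V)=0\}$. Suppose that $\omega=df$ on an open set $U\supset Z$ and that $f(Z)$ has empty interior. Let $Y\subset Z$, and let $N$ be a neighborhood of $Z$. Then for every sufficiently small $\kappa>0$ there is $\delta>0$ such that each $\delta$-chain $c$ relative to $Y$ satisfies
\begin{equation}\label{estimate}
\int_c\omega\le\kappa(1-2m),
\end{equation}
where $m$ is the number of steps of $c$ starting outside $N$. If $c$ is closed, then $\int_c\omega\le0$, and the inequality is strict unless $c$ lies in $N$.
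\end{prop}

\begin{proof}
Choose a compact neighborhood $N'\subset N\cap U$ of $Z$. Call a step {\it fast} if the integral of $\omega$ over its orbit segment is at most $-4\kappa$, and {\it slow} otherwise. The possible segments form a compact family, and those with integral zero lie in $Z$. Hence for small $\kappa$ the segments of all slow steps lie in $N'$. Fix such a $\kappa$. For small $\delta$, a fast step contributes at most $-3\kappa$ to $\int_c\omega$, and a slow step contributes $f(x_{i+1})-f(x_i)$.

Choose a finite set $E\subset\R-f(Z)$ which meets every interval of length $\kappa$ in the convex hull of $f(N')$. For small $\delta$, no slow step satisfies $f(x_i)\le e\le f(x_{i+1})$ with $e\in E$. Otherwise, passing to a limit, we would find a segment $x\cdot[0,t]\subset N'$ of our family with
$$f(x)\le e\le f(x\cdot t)\le f(x).$$
This forces $x\in Z$ and $f(x)=e$, contrary to the choice of $E$.

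It follows that a run of consecutive slow steps contributes less than $\kappa$. If there are $m'$ fast steps, then $m'\ge m$ and there are at most $m'+1$ maximal runs. Thus $\int_c\omega\le-3\kappa m'+\kappa(m'+1)$, which gives (\ref{estimate}). For the last statement, apply (\ref{estimate}) to the iterates of $c$.
\end{proof}

By Sard's theorem, Proposition \ref{necessary} applies to any Lyapunov 1-form for $(\Phi,Y)$, with $Z=Y$.

\section{Theorems}

\begin{theorem}\label{main}
Let $\Phi$ be the flow of a smooth vector field $V$ on a closed manifold $M$. For any $\xi\in H^1(M;\R)$ the following are equivalent.

{\rm (I)} The class $\xi$ contains a Lyapunov 1-form for $(\Phi,R_\xi)$.

{\rm (I$'$)} The class $\xi$ contains a smooth closed 1-form $\omega$ such that $\omega(V)<0$ at every point where $\omega\ne0$.

{\rm (II)} There are $\delta>0$ and $T>1$ such that $\langle\xi,z\rangle\le0$ for the class $z$ of every closed $(\delta,T)$-chain.

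{\rm (III)} $\xi|_{R_\xi}=0$, and for each compact $K\subset C_\xi$ there is $\eta>0$ such that
$$\langle\xi,\A_\mu\rangle\le-\eta\cdot\mu(K)$$
for all measures $\mu$ coherent relative to $R_\xi$.

{\rm (IV)} $\xi|_{R_\xi}=0$, and $\langle\xi,\A_\mu\rangle<0$ for all measures $\mu$ coherent relative to $R_\xi$ with $\mu(C_\xi)>0$.
\end{theorem}

We shall see that measures coherent relative to $R_\xi$ are carried by $C_\xi$. If $C_\xi$ is closed, they are therefore just the finite invariant measures on $C_\xi$. Finite invariant measures on $M$ are carried by $R$, and their part on $R_\xi$ pairs trivially with $\xi$ when $\xi|_{R_\xi}=0$. So in this case we recover the criteria (III) and (IV) of \cite[Theorem 1]{FKLZ2}.

In general, infinite measures are needed. Let $V=\rho\,\partial_\theta$ on the circle, where $\rho\ge0$ vanishes exactly on a Cantor set, and let $\xi=c\,[d\theta]$ with $c\neq0$. Then $R_\xi$ is the Cantor set, which is not an isolated invariant set, and $C_\xi$ is its complement, which is not closed. All finite invariant measures have zero Schwartzman cycle. The coherent measures are the nonnegative multiples of $d\theta/\rho$, and (IV) says that $c<0$.

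Classes satisfying (II) are called quasi-Lyapunov in \cite{Ma}. The implication (II)$\Rightarrow$(I) is essentially the smooth version of \cite[Theorem C]{Ma}. We obtain it from a construction which works for any zero set.

\begin{theorem}\label{general}
For any closed invariant set $Y\subset M$ and any $\xi\in H^1(M;\R)$ the following are equivalent.

{\rm (i)} The class $\xi$ contains a Lyapunov 1-form for $(\Phi,Y)$.

{\rm (ii)} For each neighborhood $N$ of $Y$ there is $\delta>0$ such that every closed $\delta$-chain relative to $Y$ has nonpositive period, and has negative period unless it lies in $N$.

{\rm (iii)} $Y$ is chain isolated, $\xi|_Y=0$, and for each compact $K\subset M-Y$ there is $\eta>0$ such that $\langle\xi,\A_\mu\rangle\le-\eta\cdot\mu(K)$ for all $\mu$ coherent relative to $Y$.

{\rm (iv)} $Y$ is chain isolated, $\xi|_Y=0$, and $\langle\xi,\A_\mu\rangle<0$ for all nonzero $\mu$ coherent relative to $Y$.
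\end{theorem}

This answers Question 2 of \cite{La} for all $Y$ and $\xi$. By Lemma \ref{auto}(a) it contains \cite[Theorem 1.2]{La}. Note that (i) implies (I$'$), and (ii) implies $R_\xi\subset Y$. So if $\xi$ contains any Lyapunov 1-form, then $R_\xi$ is the smallest zero set of such a form. For rational classes compare \cite[Theorem 1.6]{La}.

The next result shows that two natural strengthenings of these theorems are false. It is proved in the appendix.

\begin{theorem}\label{counter}
{\rm (a)} There are a smooth flow on a closed 4-manifold and a closed invariant set $Y$ such that no nonzero measure is coherent relative to $Y$, and yet the class $\xi=0$ contains no Lyapunov 1-form for $(\Phi,Y)$.

{\rm (b)} There are a smooth flow on $M=\T^7\times S^3$, a class $\xi$ violating {\rm (II)}, and a smooth function $H:\tilde M_\xi\to\R$ with the following properties. The form $dH$ is the lift of a form in $\xi$, and $V(H)<0$ outside $R(\tilde\Phi)$. Two points of $R(\tilde\Phi)$ have the same value of $H$ if and only if they lie in the same chain transitive component.
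\end{theorem}

By (a), chain isolation cannot be dropped from (iii) or (iv). The function in (b) is an equivariant Lyapunov map in the sense of \cite{Ma}, so the literal converse of \cite[Theorem C]{Ma} fails. On the other hand, (I$'$)$\Rightarrow$(II) shows that the converse holds for every real class if $H$ is smooth, $V(H)<0$ outside $R(\tilde\Phi)$ and $dH=0$ on $R(\tilde\Phi)$. This answers Question 2 of \cite{Ma} for smooth flows on closed manifolds.

\section{Proof of Theorems \ref{main} and \ref{general}}

We construct forms from a finite weighted graph. Approximating chain recurrence by finite graphs is a familiar method, see \cite{KMV,Os}. So is the passage from the time-one map to the flow by averaging, see \cite{Pa}.

\begin{prop}\label{construct}
Suppose that all closed $\delta$-chains relative to $Y$ have nonpositive period. Then $\xi$ contains a smooth closed form $\beta$ which vanishes near $Y\cup R_\xi$ and satisfies $\beta(V)\le0$. Moreover, $\beta(V)(x)<0$ unless a closed $\delta$-chain relative to $Y$ of period zero passes through $x$.
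\end{prop}

\begin{proof}
Fix $\omega_0\in\xi$. Cover $M$ by finitely many open convex balls $B_i$ of diameter less than $\delta$, and let $f_i$ be the primitive of $\omega_0$ on $B_i$ which vanishes at the center. Whenever $x\in B_i$ and $x\cdot t\in B_j$, where either $t\in[1,2]$, or $t=0$ and $x\in Y$, draw an arrow $i\to j$ of weight
$$w=f_i(x)+\int_x^{x\cdot t}\omega_0-f_j(x\cdot t).$$
Identify arrows with the same ends and weight. Each weight is the integral of $\omega_0$ over a path of bounded length between two centers, so the graph is finite. Given a closed walk, any choice of pairs $(x,t)$ defining its arrows is a closed $\delta$-chain relative to $Y$, whose period is the weight of the walk. Hence closed walks have nonpositive weight.

Call an arrow {\it neutral} if it lies on a closed walk of weight zero. Increase the weights of all other arrows by a positive number, so small that the finitely many simple cycles still have nonpositive weight. Let $u_i$ be the largest new weight of a walk starting at $i$, the empty walk included. This is finite, and for each arrow $i\to j$ of original weight $w$ we get
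\begin{equation}\label{potential}
w+u_j-u_i\le0,
\end{equation}
with strict inequality unless the arrow is neutral.

Take a smooth partition of unity $\{\rho_i\}$ with compact supports in the $B_i$, and put
$$\alpha=\omega_0+d\Bigl(\sum_i\rho_i\,(u_i-f_i)\Bigr)=\sum_i(u_i-f_i)\,d\rho_i.$$
If $w_{ij}(x)$ denotes the weight of the arrow $i\to j$ defined by $(x,1)$, then
\begin{equation}\label{onestep}
\int_x^{x\cdot1}\alpha=\sum_{i,j}\rho_i(x)\rho_j(x\cdot1)\bigl(w_{ij}(x)+u_j-u_i\bigr)\le0.
\end{equation}
In the case of equality $(x,1)$ defines a neutral arrow. Then a closed $\delta$-chain relative to $Y$ of period zero passes through $x$.

Let $x\in(Y\cup R_\xi)\cap B_i\cap B_j$. There is a walk from $i$ to $j$ of weight $f_i(x)-f_j(x)$. For $x\in Y$ it is the arrow defined by $(x,0)$. For $x\in R_\xi$ it is defined by a closed chain of period zero starting at $x$, so fine that each jump lies in one of the balls and the last jump lies in $B_j$. Summing (\ref{potential}) along this walk, and then exchanging $i$ and $j$, we find $u_i-f_i(x)=u_j-f_j(x)$. So the functions $u_i-f_i$ with $x\in B_i$ coincide near $x$. Since $\sum d\rho_i=0$, the form $\alpha$ vanishes near $x$.

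Now let $\beta=\int_0^1\Phi_t^*\alpha\,dt$. This form lies in $\xi$ and vanishes near the compact invariant set $Y\cup R_\xi$, and $\beta(V)(x)$ is the integral (\ref{onestep}).
\end{proof}

\begin{lemma}\label{sum}
Let $\beta_1,\beta_2,\ldots\in\xi$ be smooth closed forms, each vanishing near $Y$, with $\beta_n(V)\le0$. If the sets $\{\beta_n(V)<0\}$ cover $M-Y$, then $\xi$ contains a Lyapunov 1-form for $(\Phi,Y)$.
\end{lemma}

\begin{proof}
As in \cite{FKLZ2,La}, choose $c_n>0$ with $\sum c_n=1$, decreasing so fast that $\omega=\sum c_n\beta_n$ converges in $C^\infty$. Then $\omega\in\xi$ satisfies ($\Lambda$1) and vanishes on $Y$. Near $Y$ it equals the exact form $\omega-\beta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(i)$\Rightarrow$(ii) follows from Proposition \ref{necessary}.

(ii)$\Rightarrow$(i) and (iii). Apply Proposition \ref{construct} to a sequence $\delta_n\to0$. By (ii) with $N=M-\{x\}$, the resulting forms satisfy $\beta_n(V)(x)<0$ for each $x\notin Y$ and large $n$. Lemma \ref{sum} gives (i), and in particular $\xi|_Y=0$. By (ii), any $\xi$-small neighborhood has the property in Definition \ref{isolated}. Given a compact $K\subset M-Y$, some average $\beta$ of finitely many $\beta_n$ satisfies $\beta(V)\le-\eta<0$ on $K$. Using $\beta$ in (\ref{cycle}) proves (iii).

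(iii)$\Rightarrow$(iv). A nonzero measure on $M-Y$ gives positive mass to some compact set.

(iv)$\Rightarrow$(ii). Let $N_0$ be a $\xi$-small neighborhood as in Definition \ref{isolated}. Suppose that (ii) fails for some $N$. Then there are closed $\delta_n$-chains $c_n$ relative to $Y$, with $\delta_n\to0$, each of which either has positive period, or has period zero and does not lie in $N$. By the choice of $N_0$, for large $n$ the chain $c_n$ does not lie in $N_0$. Let $m_n\ge1$ be the number of its steps starting outside $N_0$.

We claim that for each compact $K\subset M-Y$ there is a constant $b_K$ such that, for large $n$,
\begin{equation}\label{count}
\text{at most $b_K\,m_n$ steps of $c_n$ start in $K$.}
\end{equation}
Take $\delta$ from Definition \ref{isolated} for the neighborhood $M-K$, and cover $K$ by $b$ subsets of diameter less than $\delta/2$. Let $\delta_n<\delta/2$. In cyclic order, the points of $c_n$ in $N_0$ form at most $m_n$ runs. Suppose that a run contains a point $x_i$ and a later point $x_j$ from the same subset of $K$. Then $x_i,\dots,x_{j-1},x_i$ is a closed $\delta$-chain relative to $Y$ which lies in $N_0$ and meets $K$. This is impossible. So each run has at most $b$ points in $K$, and (\ref{count}) holds with $b_K=b+1$.

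Using the points $x_i$ and times $t_i$ of $c_n$, define measures $\mu_n$ on $M-Y$ by
$$\int h\,d\mu_n=\frac1{m_n}\sum_i\int_0^{t_i}h(x_i\cdot t)\,dt,\qquad h\in C_c(M-Y).$$
By (\ref{count}), applied to $K\cdot[-2,0]$, they are bounded on each compact $K\subset M-Y$. Pass to a subsequence converging vaguely to a locally finite measure $\mu$. The compact set $(M-N_0)\cdot[0,1]\subset M-Y$ has $\mu_n$-measure at least $1$, so $\mu\ne0$.

Let $\alpha$ be a smooth closed 1-form vanishing near $Y$, and let $K\subset M-Y$ be a compact neighborhood of its support. For large $n$, every jump meeting the support ends in $K$. By (\ref{count}) the jumps contribute $O(m_n\delta_n)$ to $\int_{c_n}\alpha$. Therefore
$$\int\alpha(V)\,d\mu=\lim_{n\to\infty}\frac1{m_n}\int_{c_n}\alpha.$$
For exact $\alpha$ the right side is zero, so $\mu$ is coherent. For $\alpha\in\xi$ we obtain $\langle\xi,\A_\mu\rangle\ge0$, contrary to (iv).
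\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(I)$\Rightarrow$(I$'$) holds by definition.

(I$'$)$\Rightarrow$(II). The set $Z=\{\omega(V)=0\}$ is the zero set of $\omega$. By Theorem \ref{exact} we have $\omega=df$ near $Z$, and $f(Z)$ has empty interior by Sard's theorem. Apply Proposition \ref{necessary} with $Y=\emptyset$, and then Lemma \ref{convert}(b).

(II)$\Rightarrow$(I). By Lemma \ref{convert}(b) we may apply Proposition \ref{construct} with $Y=\emptyset$ and $\delta_n\to0$. The resulting forms $\beta_n$ vanish near $R_\xi$. By Lemma \ref{convert}(a) the sets $\{\beta_n(V)<0\}$ cover $M-R_\xi$. Now use Lemma \ref{sum}.

(I)$\Rightarrow$(III) follows from Theorem \ref{general}, and (III)$\Rightarrow$(IV) holds because $C_\xi$ is a countable union of compact sets.

(IV)$\Rightarrow$(I). The zero class satisfies (II). As above, we get exact forms $df_n$ vanishing near $R\supset R_\xi$, such that $V(f_n)\le0$ and the sets $\{V(f_n)<0\}$ cover $M-R$. A measure coherent relative to $R_\xi$ vanishes on all these sets, so it is carried by $C_\xi$. Thus the inequality in (IV) applies to every nonzero coherent measure. By Lemma \ref{auto}(b), condition (iv) of Theorem \ref{general} holds for $Y=R_\xi$, and (I) follows.
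\end{proof}

\section*{Appendix: Proof of Theorem \ref{counter}}

\subsection*{Part (a)}
Call a finite set $I$ of positive integers {\it admissible} if all its elements exceed $|I|$. The empty set is admissible, and we set $\min\emptyset=\infty$. Put $p(I)=\sum_{b\in I}4^b$. Let $I\ne I'$ be admissible, and let $b$ be the largest element of their symmetric difference. Then $|p(I)-p(I')|\ge\frac23\,4^b$. Either $b\ge\min I$ or $I\subsetneq I'$, and in both cases $b>|I|$. Hence there is a sequence $w\in\{0,1\}^\Z$ whose maximal blocks of ones are as follows: for each admissible $I$, a block of length $|I|+1$ starts at $p(I)$. Below, a block always means a finite maximal block of ones.

Let $X_0$ be the orbit closure of $w$ under the shift $S$. Let $Y_0\subset X_0$ be the closed invariant set of sequences without blocks, and let $W_k\subset X_0-Y_0$ be the compact open set of sequences with a block of length $k$ starting at $0$. Since $S^{4^b}w\in W_2$ for $b\ge2$, the forward limit set of $w$ is not contained in $Y_0$.

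We claim that $X_0-Y_0$ carries no nonzero locally finite invariant measure. Suppose $\nu$ is one, and let $k$ be minimal with $\nu(W_k)>0$. The set $W\subset W_k$ of sequences with no block shorter than $k$ has positive measure. Each $x\in W$ is a limit of sequences $S^{p(I_n)}w$ with $|I_n|=k-1$. Here $\min I_n\to\infty$, since otherwise deleting the least element of $I_n$ would produce a shorter block in $x$. By the estimate above, $x$ has only one block of length $k$, so the shifts of $W$ are pairwise disjoint. For $b>k$ and large $n$ the set $I_n\cup\{b\}$ is admissible, so $S^{4^b}W\subset W_{k+1}$. Thus $\nu(W_{k+1})=\infty$, a contradiction.

Realize the full shift as a horseshoe of a diffeomorphism of $S^2$. Let $V_0$ be the suspension vector field on the mapping torus $M_0$, and let $X_1\supset Y_1$ be the suspensions of $X_0\supset Y_0$. On $M=M_0\times\R/2\pi\Z$, with last coordinate $s$, put
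$$V=V_0+\rho\cos s\;\partial_s,\qquad Y=(Y_1\times\{0\})\cup\{\cos s=0\},$$
where $\rho\ge0$ is smooth and vanishes exactly on $X_1\times\{0\}$. Let $\mu$ be coherent relative to $Y$. Test it against the functions $h(\sin s)$, with $h'\ge0$ compactly supported in $(-1,0)\cup(0,1)$. This shows that its support lies in $\{\sin s=0\}$. Being invariant, the support lies in $X_1\times\{0\}$, and the claim gives $\mu=0$. Finally, if $dL$ were a Lyapunov 1-form for $(\Phi,Y)$, then all forward limit sets would lie in $Y$, because $L$ is constant on each of them. This fails for the orbit of $w$. \qed

\subsection*{Part (b)}
The rest points of the flow will form an inverse limit of graphs. We construct it in the first three steps.

\smallskip
{\it Step 1: linear data.} The polynomial $x^6-x^5-\dots-x-1$ is irreducible. It has one root greater than $1$, and its other roots lie in the open unit disc \cite{Br}. Let $A\in GL(6,\Z)$ be the inverse of its companion matrix. There are $\lambda\in(0,1)$, a vector $v$ and a linear form $a$ on $\R^6$ with
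$$Av=\lambda v,\qquad a\circ A=\lambda a,\qquad a(v)=1,$$
and $A^{-r}\to0$ on $\ker a$ as $r\to\infty$. By irreducibility, $a$ is injective on $\Z^6$ and the coordinates of $v$ are rationally independent.

Let $G\subset\R^6$ be the standard grid graph with vertex set $\Z^6$. Define a $\Z^6$-equivariant map $\sigma:G\to\R^6$ by sending the edge $[0,e_i]$ to the broken line with vertices $0$, $u_i$, $e_i+u_i'$, $e_i$. For generic vectors $u_i,u_i'$ we have
\begin{equation}\tag{A.1}\label{generic}
\sigma(x)-\sigma(x')+\tau v=q\in\Q^6\quad\Longrightarrow\quad\tau=0\ \text{ and }\ q\in\Z^6.
\end{equation}
Indeed, up to integer translations, any two segments of the $i$-th broken line lie in one of the planes spanned by $\{u_i,u_i'\}$, $\{u_i,u_i'+e_i\}$ or $\{u_i-e_i,u_i'\}$. So modulo $\Z^6$ the difference $\sigma(x)-\sigma(x')$ lies in the span of integer translates of four distinct vectors among the $u_i,u_i'$. Generically, any such four vectors form a basis together with $v$ and any nonzero rational vector. This gives (\ref{generic}).

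Let $\Delta\subset\T^6=\R^6/\Z^6$ be the image of the set of all differences $\sigma(x)-\sigma(x')$. It is a finite union of images of parallelograms.

\smallskip
{\it Step 2: the inverse limit.} In Step 3 we shall choose positive integers $l_n,r_n$ with $l_n\lambda^{r_n}\le1/2$. Put $B_n=l_nA^{r_n}$, $P_0=1$, $P_n=B_1\cdots B_n$ and $k_n=l_1\cdots l_n$. Then
$$P_n\Z^6=k_n\Z^6,\qquad P_nv=\eps_nv,\qquad a\circ P_n=\eps_na,\qquad 0<\eps_n\le\eps_{n-1}/2.$$
Approximating the paths $B_n\sigma([0,e_i])$ by paths in $G$, we obtain continuous maps $\psi_n:G\to G$ with
$$\psi_n(x+g)=\psi_n(x)+B_ng\quad(g\in\Z^6),\qquad|\sigma\circ\psi_n-B_n\circ\sigma|\le c,$$
where $c$ depends only on $\sigma$.

Let $G_n$ be the quotient of $G\times\Z^6$ by the relations $(x+g',g)\sim(x,g+P_ng')$, $g'\in\Z^6$. The group $\Z^6$ acts freely on $G_n$ through the second factor, and the quotient is a bouquet of six circles. The components of $G_n$ correspond to the classes of $g$ modulo $k_n$. The maps $G_n\to G_{n-1}$, $[x,g]\mapsto[\psi_n(x),g]$, are equivariant. They are onto, because the induced maps of bouquets have rank six in homology. Their inverse limit $\tilde X$ is a $\Z^6$-covering of a compact metrizable space $X$ of dimension at most one.

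Define equivariant maps $y_n:\tilde X\to\R^6$ by $y_n(p)=P_n\sigma(x)+g$, where $[x,g]$ is the image of $p$ in $G_n$. Then $|P_{n-1}^{-1}(y_n-y_{n-1})|\le c$. Hence $a\circ y_n$ converges uniformly to a function $F$ with
\begin{equation}\tag{A.2}\label{limit}
F(p+g)=F(p)+a(g),\qquad|F-a\circ y_n|\le L\eps_n/2,
\end{equation}
where $L$ does not depend on the choices of $l_n,r_n$.

The equivariant map $y_0+(F-a\circ y_0)v$ descends to a map $X\to\T^6$. By the Menger--N\"obeling theorem \cite{HW}, $X$ embeds in $S^3$. Together these maps embed $X$ in $\T^6\times S^3$. Then $\tilde X$ is the preimage of $X$ in $\R^6\times S^3$, and $F$ is the restriction of the linear form $a$ on the first factor.

Write $p\approx p'$ if $p,p'\in\tilde X$ map to the same component of $G_n$ for all $n$, or equivalently for infinitely many $n$. Call $p,p'$ {\it $\delta$-connected} if they are joined by a finite sequence in $\tilde X$ with consecutive distances less than $\delta$. The projection $\tilde X\to G_n$ is a proper surjection, and for large $n$ its fibers have diameter less than $\delta$. The classes of $\delta$-connected points then project to disjoint open and closed sets, so points over the same component of $G_n$ are $\delta$-connected. Conversely, for fixed $n$ the component of $G_n$ is a uniformly locally constant function on $\tilde X$. Thus $p\approx p'$ if and only if $p,p'$ are $\delta$-connected for every $\delta>0$.

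\smallskip
{\it Step 3: the choice of $l_n,r_n$.} We arrange that
\begin{equation}\tag{A.3}\label{separate}
p\approx p'\iff F(p)=F(p'),\qquad F(\tilde X)-F(\tilde X)\ \text{has measure zero},
\end{equation}
where $F(\tilde X)-F(\tilde X)$ is the set of differences of values of $F$.

For $p,p'\in\tilde X$, with images $[x,g]$, $[x',g']$ in $G_n$, put
$$d_n=y_n(p)-y_n(p'),\qquad \tau_n=a(d_n)/\eps_n,\qquad q_n=P_n^{-1}(g-g')\in k_n^{-1}\Z^6.$$
The images lie in the same component exactly when $q_n\in\Z^6$. If $n\ge|d_0|$, then
$$|d_n|\le D_n:=n+2c\sum_{j<n}\|P_j\|,$$
and $D_n$ depends only on the earlier choices. We have $P_n^{-1}d_n=\sigma(x)-\sigma(x')+q_n$. Split $d_n$ along $\R v\oplus\ker a$. Given $\eta_n>0$, all large $r_n$ then have the following property, whatever $l_n$ is: for all $p,p'$ with $|d_0|\le n$,
\begin{equation}\tag{A.4}\label{near}
\tau_nv\ \text{ lies within $\eta_n$ of }\ \Delta+q_n\ \text{ in }\T^6.
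\end{equation}

Let $n$ be odd. By (\ref{generic}), the compact set $\{\tau v:1\le|\tau|\le4\|a\|D_n/\eps_{n-1}\}\subset\T^6$ misses $\Delta$. Take $\eta_n$ smaller than the distance between these sets. Then take $r_n$ large, and $l_n$ with $1/4\le l_n\lambda^{r_n}\le1/2$. If $p\approx p'$ and $n\geq|d_0|$, then (\ref{near}) forces $|\tau_n|<1$, that is, $|a(d_n)|<\eps_n$. Letting $n\to\infty$ gives $F(p)=F(p')$.

Let $n$ be even. Take $l_n=1$, so that $k_n=k_{n-1}$. The compact set $\Delta'=\Delta+[-L,L]v\subset\T^6$ has measure zero, and by (\ref{generic}) it contains no nonzero point of finite order. Choose $\eta_n$ smaller than its distance from the nonzero points of order dividing $k_n$. Require also that the closed $\eta_n$-neighborhood $O_n$ of $\Delta'+k_n^{-1}\Z^6$ has measure less than $n^{-2}$. The line $\R v$ is equidistributed in $\T^6$. So we may take $r_n$ so large that, besides (\ref{near}), the set
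$$S_n=\{t\in[-n,n]:(t/\eps_n)v\in O_n\}$$
has measure less than $2/n$.

Now let $t=F(p)-F(p')$. By (\ref{limit}) we have $|\tau_n-t/\eps_n|\le L$. Hence for large even $n$ the point $(t/\eps_n)v$ lies within $\eta_n$ of $\Delta'+q_n$. If $t=0$, this gives $q_n\in\Z^6$, and so $p\approx p'$. In any case $t\in S_n$ for all large even $n$, and the set of such $t$ has measure zero. This proves (\ref{separate}).

\smallskip
{\it Step 4: the flow.} Choose $b>0$ such that no nonzero integer multiple of $b$ is a difference of values of $F$. On $M=\T^6\times S^3\times\R/\Z$, with the product metric and last coordinate $s$, put $V=-\rho\,\partial_s$. Here $\rho\ge0$ is smooth and vanishes exactly on $X\times\{0\}$. Let $\xi$ be the class of the constant form $a+b\,ds$. The elements of $a(\Z^6)$ are differences of values of $F$, so $\xi$ is injective on $\pi_1(M)=\Z^7$ and $\tilde M_\xi=(\R^6\times S^3)\times\R$. Put $H(p,s)=a(p)+bs$. Then $V(H)=-b\rho$.

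Suppose that there are arbitrarily fine chains from $(p,s)$ to $(p',s')$ in $\tilde M_\xi$. Apply (\ref{estimate}) to their projections and the form $ds$, taking for $N$ the $\eps$-neighborhood of $X\times\{0\}$. It shows that $s'\le s$, and that for $s'=s$ all steps of a sufficiently fine chain start in $N$. As $\eps$ is arbitrary, $s'=s$ implies that $s\in\Z$, that $p,p'\in\tilde X$, and that $p,p'$ are $\delta$-connected for all $\delta$. Conversely, $\tilde X\times\Z$ consists of rest points, so $\delta$-connected points on one level are joined by $(\delta,T)$-chains in both directions, for every $T$.

Therefore $R(\tilde\Phi)=\tilde X\times\Z$, and $(p,s)$, $(p',s')$ lie in the same chain transitive component exactly when $s=s'$ and $p\approx p'$. By (\ref{separate}) and the choice of $b$, this is equivalent to $H(p,s)=H(p',s')$.

Finally, fix $p\in\tilde X$ and $g\in\Z^6$ with $a(g)>0$. The points $p$ and $p+k_ng$ lie over the same component of $G_n$, so for any $\delta$ they are $\delta$-connected when $n$ is large. Projecting to $M$ gives, for every $T$, a closed $(\delta,T)$-chain of period $k_na(g)>0$. Hence (II) fails. \qed

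\end{document}
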